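\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bo{\mathbf{0}}
\def\cX{\mathcal{X}}
\def\cT{\mathcal{T}}
\def\vol{\mathrm{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Exact Error Exponents for Collaborative 20 Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the localization of a $d$-dimensional target by adaptive binary queries to $M$ players who answer through binary symmetric channels. Tsiligkaridis, Sadler and Hero proved that sequential and joint querying reduce the posterior entropy equally fast. Their bounds on the mean-square error (MSE) do not match, and the upper bound requires $d=1$. First, we determine the optimal exponent of every moment of the localization error, for all dimensions, numbers of players and error probabilities, and prove that it is the same for the two designs. For the $r$th moment it is the smaller of two sums over the players: that of Gallager's function $E_0(r/d)$ and that of Berlekamp's zero-rate feedback exponent. For the MSE it is always the first. Second, we show that every entropy-optimal policy has a strictly smaller exponent when $r\geq d$. Lastly, we adapt our policy to a target that is revealed bit by bit, and obtain the anytime reliability of the binary symmetric channel with feedback at every rate below capacity.
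\end{abstract}

\section{Introduction}
How close to a target can a controller get after $n$ rounds of questions to unreliable players? Does it lose accuracy by questioning them all at once instead of one after another? Tsiligkaridis, Sadler and Hero \cite{TSH} answered these questions when accuracy is measured by the entropy of the posterior. Building on the single player result of Jedynak et al.\ \cite{Jedynak}, they proved that both designs remove $C$ nats per round, where $C$ is the sum of the players' capacities.

Small entropy does not imply small error, since a posterior may consist of two narrow peaks that are far apart. For the mean-square error (MSE), Theorems 4 and 5 of \cite{TSH} show that the optimal exponent is at most $2C/d$ and, for sequential queries with $d=1$, at least $\frac23\sum_m\big(\frac12-\sqrt{\epsilon_m(1-\epsilon_m)}\big)$, where the $\epsilon_m$ are the error probabilities. The second bound uses the Burnashev--Zigangirov algorithm \cite{BZ}, and its extension to $d>1$ is left open there. Horstein's probabilistic bisection \cite{Horstein} is also known to converge geometrically \cite{Waeber}. Later work treats non-adaptive queries with unequal error protection \cite{Chung} and the resolution attainable at a given failure probability \cite{Zhou}. For modulation without feedback, Merhav \cite{Merhav} bounded the exponent of the $r$th moment by the smaller of $E_0(r/d)$ and the zero-rate expurgated exponent, and showed that this is asymptotically tight as $r/d$ tends to $0$ or $\infty$.

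An adaptive policy is a code with feedback. For block codes on the binary symmetric channel (BSC), the zero-rate feedback exponent goes back to Berlekamp \cite{Berlekamp} (see also \cite{Burnashev}), and Zigangirov \cite{Zigangirov} attained the sphere-packing exponent over a range of rates using tilted posteriors. Schalkwijk's strategies \cite{Schalkwijk}, which spend a fixed number of extra questions per error, meet the volume bound at a discrete set of error fractions. Recently Zong \cite{Zong} characterized the block reliability with feedback of every finite memoryless channel. Block reliability concerns a single resolution. Quantizing the target to $e^{nR}$ cells and adding the quantization error to the block error probability yields an exponent of at most $\max_R\min\{rR/d,E_{sp}(R)\}$, where $E_{sp}$ is the sphere-packing exponent. This is strictly below $E_0(r/d)$.

Protecting all resolutions at once is the subject of anytime coding, whose reliability governs stabilization over a noisy link \cite{SahaiMitter}. Sahai \cite{Sahai} proved the uncertainty-focusing upper bound for this problem, and attained it for erasure channels and for symmetric channels of positive zero-error capacity. For the BSC, the schemes of \cite{Sahai,Simsek} give lower bounds, but to our knowledge the reliability curve has not been determined.

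\subsection{Contributions}
We prove an equivalence theorem for the localization error itself and find the common exponent. The theorem covers every $d$, $M$, $\epsilon_m\in(0,1/2)$ and $r>0$, and every prior density of bounded support. The main new ingredient is a joint policy that approaches the exponent uniformly over the target position, without knowing the prior or the horizon. The matching converse adapts the volume and three-message arguments of \cite{Berlekamp} to unequal players, and has the same form as the bound of \cite{Merhav}.

We also show that the entropy-optimal policies of \cite{TSH,Jedynak} are exponentially suboptimal for $r\geq d$. Finally, we show that the uncertainty-focusing bound for the BSC is attained exactly when it does not exceed Berlekamp's exponent, and that the anytime reliability equals Berlekamp's exponent otherwise.

\subsection{Outline}
Section \ref{sec:model} gives the model and the equivalence theorem. Section \ref{sec:bounds} contains the lower bounds and the policy. Section \ref{sec:stream} treats streaming targets, Section \ref{sec:unknown} treats unknown error probabilities, and Section \ref{sec:concl} concludes. The proofs are in the appendices.

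\section{Noisy 20 Questions with Collaborative Players: Localization Error}\label{sec:model}
A target $X^*$ has a density $p_0$ of bounded support. After scaling, we may assume that $X^*\in\cX=[0,1)^d$. In each of $n$ cycles, each player $m=1,\dots,M$ is asked whether $X^*$ lies in a measurable set chosen by the controller. The controller then forms an estimate $X_n$ and incurs the loss $\EE\|X_n-X^*\|_2^r$. Logarithms are natural, and throughout
\[ \rho=r/d. \]

\subsection{Sequential Query Design}
The players are asked in turn, and each query may depend on all earlier answers, including those of the current cycle. Let $L_n^{\rm seq}(r)$ be the infimum of the loss over such policies and all estimators.

\subsection{Joint Query Design}
The $M$ queries of cycle $n$ are chosen together. They may depend only on $\mathcal F_{n-1}$, the answers of the previous cycles. Let $L_n^{\rm joint}(r)$ be the corresponding infimum. A joint policy can be run sequentially, so $L_n^{\rm seq}(r)\leq L_n^{\rm joint}(r)$.

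\subsection{Definitions \& Assumptions}
The noise model is that of \cite[Theorem 2]{TSH}. It is in force everywhere except in Section \ref{sec:unknown}.

\begin{assumption}(Independent Binary Symmetric Channels)\label{as:bsc}
Each answer of player $m$ is flipped with probability $\epsilon_m\in(0,1/2)$. The flips are independent of each other and of $X^*$.
\end{assumption}

Let $W_m(y|z)$ be the probability that player $m$ answers $y$ when the truth is $z$. Define
\begin{align*}
E_0(\rho,\epsilon)&=\rho\log2-(1+\rho)\log\Big(\epsilon^{\frac1{1+\rho}}+(1-\epsilon)^{\frac1{1+\rho}}\Big),&
E_0(\rho)&=\sum_{m=1}^M E_0(\rho,\epsilon_m),\\
E_B(\epsilon)&=-\log\Big(\epsilon^{\frac13}(1-\epsilon)^{\frac23}+\epsilon^{\frac23}(1-\epsilon)^{\frac13}\Big),&
E_B&=\sum_{m=1}^M E_B(\epsilon_m),
\end{align*}
and
\[ E^*(\rho)=\min\{E_0(\rho),E_B\}. \]
Gallager's function $E_0(\cdot)$ is increasing, strictly concave and bounded, with $E_0(0)=0$ and $E_0'(0)=C$ \cite[Ch.~5]{Gallager}. Here $C=\sum_m(\log2-h_b(\epsilon_m))$ and $h_b$ is the binary entropy.

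Let $V_m$ be the BSC with the tilted crossover probability
\[ \tilde\epsilon_m=\frac{\epsilon_m^{1/(1+\rho)}}{\epsilon_m^{1/(1+\rho)}+(1-\epsilon_m)^{1/(1+\rho)}}\in(\epsilon_m,1/2). \]
Writing $D$ for relative entropy, direct substitution gives, for $z\in\{0,1\}$,
\begin{align}
E_0(\rho,\epsilon_m)&=D(\tilde\epsilon_m\|\epsilon_m)+\rho D(\tilde\epsilon_m\|1/2),\label{eq:id1}\\
e^{-E_0(\rho,\epsilon_m)}&=\sum_y W_m(y|z)\,(2V_m(y|z))^{-\rho}.\label{eq:id2}
\end{align}
Unless stated otherwise, the constants $K$ and those implied by $O(\cdot)$ depend only on $d$, $r$ and $\epsilon_1,\dots,\epsilon_M$, and in the lower bounds on $p_0$. They may change from line to line.

\subsection{Equivalence Theorem}
\begin{theorem}(Equivalence, All Error Moments)\label{thm:main}
For all $d\geq1$, $M\geq1$ and $r>0$,
\[
\lim_{n\to\infty}-\frac1n\log L_n^{\rm seq}(r)=\lim_{n\to\infty}-\frac1n\log L_n^{\rm joint}(r)
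=\min\Big\{\sum_{m=1}^M E_0(r/d,\epsilon_m),\ \sum_{m=1}^M E_B(\epsilon_m)\Big\}.
\]
If $r\leq2d$, the first sum attains the minimum. In particular, the optimal MSE exponent of both designs is $\sum_mE_0(2/d,\epsilon_m)$ in every dimension.
\end{theorem}

The entropy loss $C$ of \cite{TSH} is the limit of $E^*(\rho)/\rho$ as $\rho\to0$. Unlike $C$, the exponent need not be additive over the players. A team strictly exceeds the sum of its members' exponents whenever $E_0(\rho,\epsilon_m)-E_B(\epsilon_m)$ takes both signs. This happens for $\rho=9$ when $\epsilon_1$ is near $0$ and $\epsilon_2$ is near $1/2$.

\subsubsection{Equivalence: Intuition}
Our controller gives each point $x$ a score $u(x)$ and guarantees an error of order $e^{-u(x)/d}$ if $X^*=x$. By (\ref{eq:id2}), it would attain $E_0(\rho)$ if each answer added $\log 2V_m(y|z)$ to the score. Bisecting the tilted posterior produces these increments while keeping $\int e^u=1$. That bounds the volume of the set of high scores, but not its diameter. We therefore also impose a ceiling on the scores in each region, and prevent distant regions from both having high ceilings. Slightly unbalanced queries pay for moving the ceilings. The choice of queries depends on slowly varying weights, so little is lost by holding them fixed for a cycle.

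\subsubsection{Equivalence: One-dimensional Example}
For $d=1$ the optimal MSE is
\[ e^{o(n)}\prod_{m=1}^M\left(\frac{\big(\epsilon_m^{1/3}+(1-\epsilon_m)^{1/3}\big)^3}{4}\right)^{n}. \]
The table compares MSE exponents for one player. The value $\epsilon=0.4$ is used in the simulations of \cite{TSH}.
\begin{center}
\begin{tabular}{lcc}
\hline
 & $\epsilon=0.4$ & $\epsilon\to1/2$\\
\hline
Entropy-optimal policies, at most (Theorem \ref{thm:bis}) & $0.0051$ & $C/4$\\
Achieved in \cite{TSH} & $0.0067$ & $C/3$\\
Quantization and block coding bound, at most & $0.0070$ & $0.343\,C$\\
Optimum (Theorem \ref{thm:main}) & $0.0136$ & $2C/3$\\
Converse in \cite{TSH} & $0.0403$ & $2C$\\
\hline
\end{tabular}
\end{center}

\section{Performance Bounds}\label{sec:bounds}

\subsection{Lower Bounds}
\begin{theorem}(Lower Bound, All Policies)\label{thm:lb}
For all $n\geq1$, $\;L_n^{\rm seq}(r)\geq\exp\big(-nE^*(\rho)-K\sqrt n\big)$.
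\end{theorem}

Call a sequential policy a \emph{bisection policy} if each of its queries has posterior probability $1/2$. These are the entropy-optimal sequential policies \cite{Jedynak,TSH}. They include the entropy-optimal joint policies, because by \cite[Theorem 2]{TSH} the $M$ true answers of such a policy are independent fair bits under the posterior.

Let $q_m\in(\epsilon_m,1/2)$ be the solution of $D(q_m\|\epsilon_m)=D(q_m\|1/2)$, and put $J=\sum_mD(q_m\|1/2)$.

\begin{theorem}(Lower Bound, Bisection Policies)\label{thm:bis}
Every bisection policy, with any estimator, has loss at least $\exp(-nJ-Kn^{3/4})$. If $r\geq d$, then $J<E^*(\rho)$.
\end{theorem}

\subsection{Upper Bounds}\label{sec:policy}
For vectors of answers $\by\in\{0,1\}^M$ and of true answers $\bz\in\{0,1\}^M$, put
\[ a(\by,\bz)=\sum_{m=1}^M\log\big(2V_m(y_m|z_m)\big). \]
The following lemma provides the unbalanced queries. For $k=0$ it holds with the uniform distribution, which is the partition rule of \cite{TSH} applied to the tilted channels.

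\begin{lemma}\label{lem:split}
For each $k\in[0,1)$ there is a probability distribution $b_k$ on $\{0,1\}^M$ such that
\[ \sum_{\bz}b_k(\bz)\exp\Big(\frac{a(\by,\bz)+k\,a(\by,\bo)}{1-k}\Big)\leq1\qquad\text{for every }\by\in\{0,1\}^M. \]
\end{lemma}

\subsubsection{State of the Controller}
Fix a small $\eta>0$ and set
\[ \kappa=\eta^4,\quad \Gamma=\eta^{-5},\quad S=d\lceil\eta^{-6}\rceil\log2,\quad B=e^S,\quad \Lambda=\eta^{-7},\quad \xi_*=\Lambda\log(1/\eta). \]
Divide $\cX$ into $B$ congruent half-open cubes, divide each of these in the same way, and so on. This gives a tree of \emph{cells} with root $\cX$. A cell $v$ has depth $h(v)=-\log\vol(v)$ and diameter $\sqrt d\,e^{-h(v)/d}$. The smallest cell containing $v$ and $w$ is denoted by $v\wedge w$.

The controller keeps a finite set $\cT$ of \emph{active} cells, closed under taking parents. An inactive child of an active cell $v$ is a \emph{leaf} of $v$. The leaves partition $\cX$. Each active cell has a \emph{ceiling} $\xi_v\in\mathbb R$, and each leaf $\ell$ has a \emph{weight} $\pi_\ell$. Define
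\[ e_{vw}=\exp\big\{\kappa\big(\xi_v+\xi_w-2h(v\wedge w)-2\xi_*\big)\big\},\qquad \Phi=\sum_{v,w\in\cT}e_{vw}, \]
where the sum is over ordered pairs and includes $v=w$. Between cycles the state will satisfy
\begin{equation}\label{eq:inv}
\Phi=1,\qquad \eta/B\leq\pi_\ell\leq\eta\ \text{ for each leaf }\ell,\qquad \sum_{\ell\text{ leaf of }v}\pi_\ell\leq1\ \text{ for each }v\in\cT.
\end{equation}
Initially $\cT=\{\cX\}$, $\xi_\cX=\xi_*$, and all weights equal $1/B$.

\subsubsection{One Cycle}
The controller first computes
\[ k_v=\frac1{1+e^{(\xi_v-h(v))/\Lambda}},\qquad \theta_v=\frac1{k_v}\sum_{w\in\cT}e_{vw},\qquad \Theta=\sum_{v\in\cT}\theta_v. \]
It then performs Step 1a or 1b, followed by Steps 2 and 3.

\medskip\noindent\emph{Step 1a (separation), if $\theta_v\leq2\Theta/3$ for all $v$.}
Choose $\mathcal U\subset\cT$ with $s=\sum_{v\in\mathcal U}\theta_v/\Theta\in[1/3,2/3]$. To do so, take a single cell with $\theta_v\geq\Theta/3$ if there is one, and otherwise add cells until $s\geq1/3$. Ask every player about the union of the leaves of the cells in $\mathcal U$. Given the answers $\by$, let
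\[ \lambda=\frac1\rho\sum_m\log\frac{W_m(y_m|1)}{W_m(y_m|0)}. \]
Add $(1-s)\lambda/k_v$ to $\xi_v$ for $v\in\mathcal U$, and add $-s\lambda/k_v$ for $v\notin\mathcal U$. The \emph{gain} of a point $x$ is $(1-s)\lambda$ if $x$ is in the query, and $-s\lambda$ otherwise.

\medskip\noindent\emph{Step 1b (refinement), if $\theta_v>2\Theta/3$ for some $v$.}
Let $k=(\Theta-\theta_v)/\theta_v<1/2$ and $\bar k=k+3\eta$. Divide the leaves of $v$ into groups $G_\bz$, $\bz\in\{0,1\}^M$, where $G_\bz$ has total weight at most $b_{\bar k}(\bz)+\eta$. By (\ref{eq:inv}), this is achieved by filling the groups in turn until each reaches $b_{\bar k}(\bz)$ or the leaves run out. Ask player $m$ about the union of the groups with $z_m=1$. Given the answers $\by$, add $-k\,a(\by,\bo)/k_v$ to $\xi_v$, and add $a(\by,\bo)/k_w$ to $\xi_w$ for each $w\neq v$. For $\ell\in G_\bz$ set
\begin{equation}\label{eq:pi}
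\tilde\pi_\ell=\pi_\ell\exp\Big(\frac{a(\by,\bz)+\bar k\,a(\by,\bo)}{1-k_v}\Big),\qquad
\pi_\ell\leftarrow\frac{(1-\eta)\tilde\pi_\ell}{\max\{1,\sum_{\ell'}\tilde\pi_{\ell'}\}}+\frac\eta B,
\end{equation}
where the sum is over the leaves of $v$. The gain of a point $x\in\cX$ is $a(\by,\bz(x))$, where $\bz(x)$ is its vector of true answers.

\medskip\noindent\emph{Step 2 (activation).}
Each leaf of weight greater than $\eta$ becomes active. Its ceiling is that of its parent minus $\Gamma$, and its children receive weight $1/B$.

\medskip\noindent\emph{Step 3 (normalization).}
Recompute $\Phi$ and subtract $(\log\Phi)/(2\kappa)$ from every ceiling.

\medskip
After cycle $n$, the estimate $X_n$ is the center of an active cell with the largest ceiling. The policy is deterministic and joint, and its queries are finite unions of half-open cubes, as required in \cite{TSH}. Both versions of Step 1 move the ceilings orthogonally to the gradient of $\Phi$, in the manner of Blackwell's approachability strategy \cite{Blackwell}. Tilted weights come from \cite{Zigangirov,BZ}. A distinction between individual competitors and groups of messages also appears in \cite{Zong}.

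\subsubsection{Performance}
If $x$ lies in the leaf $\ell$ of $v$, its \emph{score} is
\[ u(x)=F\big(h(\ell)+\log\pi_\ell,\ \xi_v\big),\qquad F(\phi,\xi)=-\Lambda\log\big(e^{-\phi/\Lambda}+e^{-\xi/\Lambda}\big). \]
The function $F$ is increasing and $1$-Lipschitz in each argument, and
\begin{equation}\label{eq:soft}
\min\{\phi,\xi\}-\Lambda\log2\leq F(\phi,\xi)\leq\min\{\phi,\xi\}.
\end{equation}
Let $u_n(x)$ be the score after cycle $n$, let $g_n(x)$ be the gain in that cycle, and let $\EE_x$ denote expectation when $X^*=x$.

\begin{lemma}\label{lem:score}
There is $\eta_0>0$ such that for $\eta\leq\eta_0$ the policy is well defined and maintains (\ref{eq:inv}), and $k_v\leq\bar k\leq2/3$ in Step 1b. Moreover, the following hold for all $x\in\cX$ and all answer sequences.
\begin{enumerate}
\item The points $x$ and $X_n$ lie in a common cell of depth at least $u_n(x)-\xi_*$.
\item $\EE_x[e^{-\rho g_n(x)}\,|\,\mathcal F_{n-1}]\leq e^{-E^*(\rho)}$.
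\item $u_n(x)\geq u_j(x)+\sum_{i=j+1}^ng_i(x)-K\eta(n-j)-\Gamma$ for $0\leq j\leq n$.
\end{enumerate}
\end{lemma}

\begin{theorem}(Upper Bound)\label{thm:ub}
For each $\eta\leq\eta_0$, the joint policy above satisfies, for all $n$,
\begin{equation}\label{eq:ub}
\sup_{x\in\cX}\EE_x\|X_n-x\|_2^r\leq\exp\big(-nE^*(\rho)+K\eta n+K\eta^{-7}\log(1/\eta)\big).
\end{equation}
Consequently $L_n^{\rm joint}(r)\leq\exp\big(-nE^*(\rho)+O(n^{7/8}\log n)\big)$ as $n\to\infty$.
\end{theorem}

\section{Application: Streaming Targets}\label{sec:stream}
Let $X^*$ be uniform on $[0,1)$, and suppose that the players learn its binary digits at a rate of $R$ nats per cycle. Thus the true answers in cycle $n$ may depend on $X^*$ only through its first $N_n=\lfloor nR/\log2\rfloor$ digits. The controller estimates these digits after each cycle. Following \cite{SahaiMitter}, call $\alpha$ \emph{achievable} if there are a policy and a constant $K'$ such that
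\[ \PP(\text{one of the first $N_j$ digits is estimated wrongly after cycle $n$})\leq K'e^{-\alpha(n-j)},\qquad 0\leq j\leq n. \]
Let $\alpha^*(R)$ be the supremum of the achievable $\alpha$. For $M=1$ this is the anytime reliability of the BSC with noiseless feedback.

\begin{theorem}(Anytime Reliability)\label{thm:any}
Let $0<R<C$, and let $\rho_R$ be the positive solution of $E_0(\rho)=\rho R$. For both the sequential and the joint design,
\[ \alpha^*(R)=\min\{E_0(\rho_R),E_B\}. \]
\end{theorem}

The first term is the uncertainty-focusing bound of \cite{Sahai}. If $\rho_B$ solves $E_0(\rho_B)=E_B$, that bound is therefore tight for $R\geq E_B/\rho_B$ and is not tight at lower rates.

\section{Unknown Error Probability}\label{sec:unknown}
The policy needs only upper bounds on the error probabilities.

\begin{corollary}\label{cor:unknown}
Suppose that, given $X^*$ and the previous cycles, the players err independently and player $m$ errs with probability at most $\epsilon_m$. The actual probability may be unknown and may depend on the target and the past. Then (\ref{eq:ub}) still holds.
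\end{corollary}

This class of players contains that of Assumption \ref{as:bsc}. By Theorem \ref{thm:lb}, $E^*(\rho)$ is therefore the best exponent that can be guaranteed over the class.

\section{Conclusion}\label{sec:concl}
Sequential and joint querying have the same optimal exponent $E^*(r/d)$ for every moment of the localization error, and for $r\geq d$ no entropy-optimal policy attains it. The same construction gives the anytime reliability of the BSC with feedback. The equivalence proved here concerns exponents, whereas the entropy equivalence of \cite{TSH} is exact for each $n$. The constants of our policy are too large for practical use. Three questions remain: 1) the size of the subexponential factor; 2) the exponent for asymmetric channels; 3) the exponent when each query must be a single interval or half-space.

\appendices

\section{Proof of Theorem \ref{thm:main}}
\begin{IEEEproof}
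The limits follow from Theorems \ref{thm:lb} and \ref{thm:ub} and from $L_n^{\rm seq}\leq L_n^{\rm joint}$. With $s=\epsilon^{1/3}$ and $t=(1-\epsilon)^{1/3}$,
\[ e^{-E_0(2,\epsilon)}=(s+t)^3/4\geq st(s+t)=e^{-E_B(\epsilon)}. \]
Hence $E_0(\rho)\leq E_0(2)\leq E_B$ for $\rho\leq2$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:lb}}
\begin{IEEEproof}
By conditioning on any internal randomness, we may fix a deterministic sequential policy and estimator.

1) \underline{The exponent $E_0(\rho)$.}
Choose $c>0$ such that $G=\{p_0\geq c\}$ has volume $\gamma>0$. Let $\mathcal E$ be the set of flip patterns in which each player $m$ errs exactly $\lfloor n\tilde\epsilon_m\rfloor$ times. These patterns are equally likely, and Stirling's formula gives
\begin{equation}\label{eq:types}
\PP(\mathcal E)=e^{-n\sum_mD(\tilde\epsilon_m\|\epsilon_m)+O(\log2n)},\qquad
2^{-nM}|\mathcal E|=e^{-n\sum_mD(\tilde\epsilon_m\|1/2)+O(\log2n)}.
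\end{equation}
A target $x$ and a pattern $e$ determine the answer string $y(x,e)$, and for fixed $x$ the map $e\mapsto y(x,e)$ is injective. Hence, for $\delta>0$,
\[ \sum_{e\in\mathcal E}\vol\{x:\|x-X_n(y(x,e))\|_2<\delta\}\leq\sum_{y}\vol\{x:\|x-X_n(y)\|_2<\delta\}\leq2^{nM}(2\delta)^d. \]
Choose $\delta$ so that the right side equals $\gamma|\mathcal E|/2$. The error is then at least $\delta$ on at least half of $G\times\mathcal E$, so the loss is at least $\frac12c\gamma\,\PP(\mathcal E)\,\delta^r$. Now $\delta^r$ is a constant multiple of $(2^{-nM}|\mathcal E|)^\rho$. By (\ref{eq:types}) and (\ref{eq:id1}), the loss is at least $e^{-nE_0(\rho)-O(\log2n)}$.

2) \underline{The exponent $E_B$.}
Choose three sets of positive prior probability, and a new constant $\delta>0$ such that their mutual distances are at least $2\delta$. Take points $x_1,x_2,x_3$, one in each set, and let $P_i$ be the law of the answers when $X^*=x_i$. It suffices to prove, uniformly in these points, that
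\begin{equation}\label{eq:three}
\sum_{i=1}^3P_i(\|X_n-x_i\|_2\geq\delta)\geq e^{-nE_B-O(\sqrt n)},
\end{equation}
and then to average each $x_i$ over the prior conditioned on its set.

Let $Q_m(y|z)=e^{E_B(\epsilon_m)}W_m(y|z)^{2/3}W_m(y|1-z)^{1/3}$. This is a BSC with crossover probability below $1/2$, and
\[ \tfrac23D\big(Q_m(\cdot|z)\|W_m(\cdot|z)\big)+\tfrac13D\big(Q_m(\cdot|z)\|W_m(\cdot|1-z)\big)=E_B(\epsilon_m). \]
The second divergence is the larger one. So for some $\tau_m>0$,
\begin{equation}\label{eq:cost}
D\big(Q_m(\cdot|z)\|W_m(\cdot|z')\big)=E_B(\epsilon_m)-\tau_m+3\tau_mI(z\neq z').
\end{equation}

We build an auxiliary law $Q$ on answer strings. For each question to player $m$ we choose a reference bit $z$, as a function of the past, and draw the answer from $Q_m(\cdot|z)$. Each $x_i$ whose true answer differs from $z$ is \emph{charged} $\tau_m$. Put $T=n\sum_m\tau_m$. While all three total charges are below $T/3$, let $z$ be the majority of the three true answers. When one total reaches $T/3$, discard that point. From then on, let $z$ be the true answer of the more heavily charged of the other two points, breaking ties by index.

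Each question charges at most one point not yet discarded. After a discard, the two remaining totals therefore sum to at most $2T/3$, and only the smaller one can be charged. In all cases, two points finish with charge at most $T/3+\max_m\tau_m$.

By (\ref{eq:cost}), under $Q$ the log-likelihood ratio $\log(Q/P_i)$ equals $nE_B-T$, plus three times the charge of $x_i$, plus a martingale with $nM$ bounded increments. By Chebyshev's inequality, all three martingales end below $K\sqrt n$ on a set of strings of $Q$-probability at least $1/2$. For each string $y$ in this set, two indices satisfy $P_i(y)\geq Q(y)e^{-nE_B-O(\sqrt n)}$, and $\|X_n(y)-x_i\|_2\geq\delta$ for at least one of the two. Summing over the set proves (\ref{eq:three}).
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:bis}}
\begin{IEEEproof}
Under a bisection policy the answers are independent fair bits. An answer of player $m$ multiplies the posterior density at each point by $2\epsilon_m$ or $2(1-\epsilon_m)$. So it multiplies the posterior mass of a fixed set $G$ by $1+\beta$ for one answer and by $1-\beta$ for the other, where $0\leq\beta\leq1-2\epsilon_m$. The function
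\[ \beta\mapsto(1-q_m)\log(1+\beta)+q_m\log(1-\beta) \]
is concave. It vanishes at $0$ and, by the definition of $q_m$, at $1-2\epsilon_m$. It is thus nonnegative in between.

Consider a block of $N'\leq N=\lceil\sqrt n\rceil$ cycles, and the auxiliary law that gives the second answer probability $q_m$. Under this law the log-mass of $G$ is a submartingale with bounded increments. The log-likelihood ratio against fair bits has mean $N'J$ and variance $O(N)$. Chebyshev's inequality and a change of measure now give, for any past,
\begin{equation}\label{eq:keep}
\PP\big(\text{the block multiplies the mass of $G$ by at least }e^{-K\sqrt N}\big)\geq\tfrac12e^{-N'J-K\sqrt N}.
\end{equation}

Call a density \emph{$(w,\Delta)$-spread} if, for some $t$, the half-spaces $\{x^{(1)}\leq t\}$ and $\{x^{(1)}\geq t+\Delta\}$ both have mass at least $w$. Here $x^{(1)}$ is the first coordinate. Put $w_0=\frac13\prod_m(2\epsilon_m)^N$. The prior is $(w_0,\Delta_0)$-spread for some $\Delta_0>0$ that does not depend on $n$.

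Suppose that a block starts with a $(w,\Delta)$-spread posterior, where $w\leq w_0$. One of the two half-spaces bounded by $x^{(1)}=t+\Delta/2$, say $H$, has mass at least $1/2$. Its mass after the block is at least $w_0$, whatever the answers. Apply (\ref{eq:keep}) to the original half-space $G$ that lies at distance $\Delta/2$ from $H$. On the event in (\ref{eq:keep}), the new posterior is $(we^{-K\sqrt N},\Delta/2)$-spread.

There are $O(\sqrt n)$ blocks. So with probability at least $e^{-nJ-O(n^{3/4})}$, the final posterior is $(w,\Delta)$-spread with $w\geq e^{-O(n^{3/4})}$ and $\Delta\geq e^{-O(\sqrt n)}$. Any estimate then has conditional loss at least $w(\Delta/2)^r$. This proves the bound.

For the last claim, take $\tilde\epsilon_m$ with $\rho=1$. If $q_m\geq\tilde\epsilon_m$, then $D(q_m\|1/2)\leq D(\tilde\epsilon_m\|1/2)$. Otherwise $D(q_m\|1/2)=D(q_m\|\epsilon_m)\leq D(\tilde\epsilon_m\|\epsilon_m)$. Both terms in (\ref{eq:id1}) are positive, so $J<E_0(1)=E^*(1)\leq E^*(r/d)$ when $r\geq d$.
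\end{IEEEproof}

\section{Proof of Lemma \ref{lem:split}}
\begin{IEEEproof}
For a product distribution $b_k$ the sum factors over the players, so we may take $M=1$. Put $s=k/(1-k)\geq0$, $t=1-2\tilde\epsilon_1\in(0,1)$, $P=1+t$ and $Q=1-t$. With $b=b_k(1)$, the required inequalities for $y=0$ and $y=1$ are
\begin{align}
bQ^{1+s}+(1-b)P^{1+s}&\leq P^{-s},\label{eq:y0}\\
bP^{1+s}+(1-b)Q^{1+s}&\leq Q^{-s}.\label{eq:y1}
\end{align}
Since $PQ\leq1$ and $Q\leq1\leq P$, we have $Q^{1+s}\leq P^{-s}\leq P^{1+s}$. We can therefore choose $b\in[0,1]$ to give equality in (\ref{eq:y0}). Then (\ref{eq:y1}) is equivalent to
\[ (1+t)^{1+s}+(1-t)^{1+s}\leq(1+t)^{-s}+(1-t)^{-s}. \]
Expand both sides in powers of $t$. The constant terms agree and the odd terms vanish. For $j\geq1$, the coefficients of $t^{2j}$ on the left and on the right are
\[ \frac{2s(s+1)}{(2j)!}\prod_{i=1}^{2j-2}(s-i)\qquad\text{and}\qquad\frac{2s(s+1)}{(2j)!}\prod_{i=1}^{2j-2}(s+1+i). \]
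The first is at most the second, because $|s-i|\leq s+1+i$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:score}}
\begin{IEEEproof}
Assume that (\ref{eq:inv}) holds at the start of a cycle, as it does initially. No constant below depends on $\eta$ or on the state. Note that $a(\by,\bz)$ and $\lambda$ are $O(1)$.

1) \underline{Bounds on $k_v$.}
For every active $v$ we have $e_{vv}\leq1$, so $\xi_v-h(v)\leq\xi_*$ and $k_v\geq\eta/(1+\eta)$. The changes $\Delta\xi_v$ made in Step 1 therefore satisfy
\begin{equation}\label{eq:size}
k_v\Delta\xi_v=O(1),\qquad\Delta\xi_v=O(1/\eta).
\end{equation}
Now let $v$ be the cell refined in Step 1b. Since $k_w\leq1$ and $e_{vw}=e_{wv}$,
\[ k\theta_v=\sum_{w\neq v}\theta_w\geq\sum_{w\neq v}e_{wv}=k_v\theta_v-e_{vv}. \]
Also $\theta_v>2\Theta/3\geq2\Phi/3=2/3$. Hence $k_v\leq k+\frac32e_{vv}$. If $\xi_v-h(v)\leq\xi_*-\Lambda$, then $e_{vv}\leq e^{-2\kappa\Lambda}\leq\eta$. Otherwise the definition of $k_v$ gives $k_v\leq e^{1-\xi_*/\Lambda}=e\eta$. In both cases, for small $\eta$,
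\begin{equation}\label{eq:k}
k_v\leq k+3\eta=\bar k\leq2/3.
\end{equation}

2) \underline{The weights.}
By (\ref{eq:k}), the exponent in (\ref{eq:pi}) is $O(1)$. It equals the exponent of Lemma \ref{lem:split}, taken at $\bar k$, multiplied by $(1-\bar k)/(1-k_v)\in(0,1]$. That lemma and Jensen's inequality give
\[ \sum_\ell\tilde\pi_\ell\leq\sum_\bz\big(b_{\bar k}(\bz)+\eta\big)\exp\Big(\frac{a(\by,\bz)+\bar k\,a(\by,\bo)}{1-k_v}\Big)\leq1+O(\eta). \]
The updated weights $\pi'_\ell$ thus satisfy
\begin{equation}\label{eq:w}
\log\tilde\pi_\ell-O(\eta)\leq\log\pi'_\ell\leq\log\pi_\ell+O(1),
\end{equation}
where the upper bound uses $\pi_\ell\geq\eta/B$. They are at least $\eta/B$ and sum to at most $1$. Step 2 therefore activates at most $1/\eta$ cells, all of them children of $v$, and restores the conditions on the weights in (\ref{eq:inv}). After Step 1a the weights are unchanged and no cell is activated.

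3) \underline{The ceilings.}
For every $\by$,
\[ \sum_{v,w}e_{vw}(\Delta\xi_v+\Delta\xi_w)=2\sum_v\theta_vk_v\Delta\xi_v=0. \]
Indeed, the last sum is $\Theta\lambda[s(1-s)-(1-s)s]$ in Step 1a, and $a(\by,\bo)[\Theta-\theta_v-k\theta_v]$ in Step 1b. By (\ref{eq:size}), $\kappa\Delta\xi_v=O(\eta^3)$. Since $e^t\leq1+t+t^2$ for $|t|\leq1$, we get $\Phi\leq1+O(\eta^6)$ after Step 1.

Let $\ell$ be a child of $v$ activated in Step 2. No previously active cell $w$ lies inside $\ell$, so $\ell\wedge w=v\wedge w$ and $e_{\ell w}=e^{-\kappa\Gamma}e_{vw}$. For newly active cells $\ell,\ell'$, equal or not, $e_{\ell\ell'}\leq e^{-2\kappa\Gamma}e_{vv}$. As $\kappa\Gamma=1/\eta$, Step 2 multiplies $\Phi$ by at most $(1+\eta^{-1}e^{-1/\eta})^2=1+O(\eta^6)$. Step 3 then restores $\Phi=1$ and lowers the ceilings by at most $O(\eta^6/\kappa)=O(\eta^2)$. This completes the induction for (\ref{eq:inv}).

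4) \underline{Proof of part 1.}
Let $x$ lie in a leaf of $v$, and let $w$ be the active cell of largest ceiling whose center is $X_n$. By (\ref{eq:soft}) and $e_{vw}\leq1$,
\[ u_n(x)\leq\xi_v\leq\tfrac12(\xi_v+\xi_w)\leq h(v\wedge w)+\xi_*. \]
The cell $v\wedge w$ contains both $x$ and $X_n$.

5) \underline{Proof of part 2.}
In Step 1b the conditional expectation is $e^{-E_0(\rho)}$ by (\ref{eq:id2}). In Step 1a, whether or not $x$ is in the query, it is
\[ \prod_m\sum_yW_m(y|1)^sW_m(y|0)^{1-s}. \]
Each factor is convex in $s$ and equals $e^{-E_B(\epsilon_m)}$ at $s=1/3$ and at $s=2/3$. So the product is at most $e^{-E_B}$.

6) \underline{Proof of part 3.}
At the start of a cycle let $x$ lie in the leaf $\ell$ of $w$, and put $\phi=h(\ell)+\log\pi_\ell$. Since $h(\ell)=h(w)+S$, (\ref{eq:inv}) gives $|\phi-h(w)|\leq S$. Let $\Delta\phi=\log(\tilde\pi_\ell/\pi_\ell)$ if $w$ is refined in this cycle, and $\Delta\phi=0$ otherwise. In both cases $\Delta\phi=O(1)$.

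We have $\partial_\xi F=1/(1+e^{(\xi-\phi)/\Lambda})$ and $\partial_\phi F=1-\partial_\xi F$. The logarithms of both derivatives are $(1/\Lambda)$-Lipschitz functions of $\xi-\phi$. Along the segment from $(\phi,\xi_w)$ to $(\phi+\Delta\phi,\xi_w+\Delta\xi_w)$, the second argument minus the first stays within $S+O(1/\eta)=O(\eta\Lambda)$ of $\xi_w-h(w)$. On this segment, therefore,
\[ \partial_\xi F=k_w(1+O(\eta)),\qquad\partial_\phi F=(1-k_w)(1+O(\eta)). \]
Together with $k_w\Delta\xi_w=O(1)$, this gives
\begin{equation}\label{eq:lin}
F(\phi+\Delta\phi,\xi_w+\Delta\xi_w)-F(\phi,\xi_w)=(1-k_w)\Delta\phi+k_w\Delta\xi_w+O(\eta).
\end{equation}
If $w$ is not refined, then $k_w\Delta\xi_w$ is exactly the gain of $x$. (In Step 1b such a point has $\bz(x)=\bo$.) If $w$ is refined and $\ell\in G_\bz$, then $\bz(x)=\bz$ and
\[ (1-k_w)\Delta\phi+k_w\Delta\xi_w=a(\by,\bz)+(\bar k-k)\,a(\by,\bo)=a(\by,\bz)+O(\eta). \]
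So in every case (\ref{eq:lin}) equals the gain of $x$ up to $O(\eta)$. By (\ref{eq:w}), passing from $\tilde\pi_\ell$ to $\pi'_\ell$ lowers the score by at most $O(\eta)$. Step 3 lowers it by at most $O(\eta^2)$.

It remains to consider Step 2. If $\ell$ is activated, the first argument of $F$ becomes $h(\ell)+S+\log(1/B)=h(\ell)$, so it does not decrease. The second argument decreases by $\Gamma$. The score thus falls by at most $\Gamma$. The new leaf containing $x$ has weight $e^{-S}$. By (\ref{eq:w}), it cannot be activated for at least $(S-\log(1/\eta))/K$ cycles. Hence the leaf containing $x$ is activated at most $1+O(\eta^6(n-j))$ times in cycles $j+1,\dots,n$. These activations cost at most $\Gamma+O(\eta(n-j))$ in total. Summing over the cycles proves part 3.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:ub}}
\begin{IEEEproof}
The initial score is $F(0,\xi_*)=-\Lambda\log(1+\eta)\geq-\eta\Lambda$. Parts 1 and 3 of Lemma \ref{lem:score} give
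\[ \|X_n-x\|_2^r\leq d^{r/2}e^{\rho(\xi_*-u_n(x))}\leq d^{r/2}e^{\rho(\xi_*+\eta\Lambda+\Gamma+K\eta n)}\prod_{i=1}^ne^{-\rho g_i(x)}. \]
By part 2 and repeated conditioning, the product has expectation at most $e^{-nE^*(\rho)}$. This proves (\ref{eq:ub}). For the last statement, take $\eta=n^{-1/8}$ and average over $p_0$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:any}}
\begin{IEEEproof}
For $\alpha>0$, take $d=1$ and $r=\rho=\alpha/R$. By strict concavity, $E_0(\rho)-\rho R$ is positive for $0<\rho<\rho_R$ and negative for $\rho>\rho_R$. It therefore suffices to show that $\alpha\leq E^*(\rho)$ is necessary for sequential policies, and that $\alpha<E^*(\rho)$ is sufficient for joint policies.

1) \underline{Necessity.}
Let $\alpha$ be achievable, and let $X_n$ be the number formed from the estimated digits. Let $j\leq n$ be the largest index for which the first $N_j$ digits are correct. Then $|X_n-X^*|\leq2e^{-jR}$, and each value $j<n$ has probability at most $K'e^{-\alpha(n-j-1)}$. Hence $\EE|X_n-X^*|^r$ is at most a constant times $(n+1)e^{-\alpha n}$. Theorem \ref{thm:lb} gives $\alpha\leq E^*(\rho)$.

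2) \underline{Sufficiency.}
We change the policy of Section \ref{sec:policy} in two ways. It is idle during the first $n_0=\lceil S/R\rceil$ cycles. In Step 2 of cycle $n$, a leaf $\ell$ with $\pi_\ell>\eta$ is activated only if $h(\ell)+S\leq nR$, and otherwise its weight is \emph{reset} to $\eta$. After cycle $n\geq n_0$ all leaves have depth at most $nR$, so the queries use only available digits. Resets preserve (\ref{eq:inv}). The proof of Lemma \ref{lem:score} applies unchanged after cycle $n_0$, with part 3 restricted to ranges $j+1,\dots,n$ in which the leaf containing $x$ is not reset.

Below, $K_1,K_2,K_3$ may also depend on $\eta$ and $R$. Suppose that the leaf $\ell\ni x$ of $v$ is reset in cycle $j$. Then $h(v)=h(\ell)-S>jR-2S$. The cell $v$ was refined in this cycle, so $k_v\leq2/3$. This means that $\xi_v\geq h(v)-\Lambda\log2$ at the start of the cycle, and $\xi_v$ falls by at most $O(1/\eta)$ during it. Since $\pi_\ell=\eta$ after the reset, (\ref{eq:soft}) gives
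\[ u_j(x)\geq jR-K_1. \]
For $K_1$ large enough, this also holds at $j=n_0$.

Apply part 3 of Lemma \ref{lem:score} from the last such time $j\leq n$, and bound the resulting term by the sum over all $j$:
\[ e^{\rho(nR-u_n(x))}\leq K_2\sum_{j=n_0}^ne^{(\alpha+K\rho\eta)(n-j)}\prod_{i=j+1}^ne^{-\rho g_i(x)}. \]
Choose $\eta$ so that $\alpha+K\rho\eta<E^*(\rho)$. By part 2, the expectation of the right side is bounded by a convergent geometric series. Thus $\EE_xe^{\rho(nR-u_n(x))}\leq K_3$ for all $x$ and all $n\geq n_0$.

Estimate the digits by those of $X_n$. By part 1, an error among the first $N_j$ digits implies $u_n(x)<jR+\xi_*$. By Markov's inequality, this has probability at most $K_3e^{\rho\xi_*}e^{-\alpha(n-j)}$. The cycles $n<n_0$ are covered by enlarging the constant.
\end{IEEEproof}

\section{Proof of Corollary \ref{cor:unknown}}
\begin{IEEEproof}
Only part 2 of Lemma \ref{lem:score} uses the law of the answers. In both versions of Step 1, $e^{-\rho g_n(x)}$ is a product of one positive factor per player, and each factor is larger for a wrong answer than for a correct one. Lowering the error probabilities can therefore only lower its conditional expectation.
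\end{IEEEproof}

\end{document}
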